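# Hamilton circles in 4-connected planar graphs with finitely many infinite faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruhn conjectured that every locally finite 4-connected planar graph has a Hamilton circle. We prove this for all graphs with finitely many infinite faces. This covers all graphs with finitely many ends, where 6-connectivity was previously required. It also covers all triangulations, with no restriction on their ends.

## 1. Introduction

All graphs are simple and locally finite. The Freudenthal compactification $|G|$ of a connected graph $G$ is its metric completion under any summable positive edge lengths [6, Theorem 1.1]. A *Hamilton circle* is a homeomorphic copy of $S^1$ in $|G|$ containing every vertex, and hence every end. *Hamilton arcs* are defined similarly.

The programme described in [6] and [5] asks which theorems on finite cycles extend to circles in $|G|$. One of its central open problems concerns Tutte's theorem [12] that finite 4-connected planar graphs are Hamiltonian.

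**Conjecture** (Bruhn; see [5] and [9, Conjecture 5.1.1]). Every locally finite 4-connected planar graph has a Hamilton circle.

To my knowledge, the best previous results are these.

* Bruhn and Yu [1] proved the conjecture for **6-connected** graphs with **finitely many ends**.
* Cui, Wang and Yu [2] proved it for graphs with **no dividing cycle**, that is, no cycle with infinitely many vertices on both sides.

For 3-connected planar $G$, the space $|G|$ embeds uniquely in the sphere, and every face is bounded by a circle [7]. Call a face *infinite* if its boundary contains infinitely many vertices, or equivalently an end.

**Theorem 1.** Let $G$ be a locally finite 4-connected planar graph with finitely many infinite faces. Then any two vertices on a common face are joined by a Hamilton arc. In particular, every edge lies on a Hamilton circle.

**Corollary 2.** Bruhn's conjecture holds

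1. for all graphs with finitely many ends;
2. for all graphs whose faces are finite, in particular for triangulations, even with uncountably many ends.

By (F4) below, distinct infinite faces contain distinct ends and are separated by a dividing cycle. So Theorem 1 implies the corollary and contains both previous results. The connectivity 4 cannot be lowered, even for finite graphs. I do not prove the conjecture for graphs with infinitely many infinite faces.

**Method.** The difficulty is to visit each end only once. We replace the problem of finding an arc in a disc by a finite chain of such problems, separated by finite cuts, and iterate.

The basic step is Thomassen's [11]: delete a boundary path, solve the rest, and reroute the path through what was left over. Our problems with two corners are modelled on the three-edge lemma of Thomas and Yu [10] and Sanders [8]. Limits of Tutte paths were used by Dean, Thomas and Yu [3].

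There are two main new ingredients. Condition (W) lets a deletion stop just before an end and turn back. Lemma 8 shows that the nested problems shrink away.

## 2. Patches

We use the following facts about connected graphs.

**(F1)** If $G$ is 2-connected and planar, then $|G|$ embeds in the sphere, and in every embedding each face is a disc bounded by a circle [7].

**(F2)** An arc meeting both sides of a finite cut contains an edge of the cut. The closure of a subgraph is arc-connected if the subgraph has an edge in every finite cut of which it meets both sides [4, Chapter 8]. Two vertices joined by an arc avoiding a closed set are joined by a finite path avoiding that set: reroute the arc in small neighbourhoods of its ends.

**(F3)** In a family of disjoint connected subgraphs, only finitely many meet both of two given disjoint closed sets. Indeed, in the metric of [6, Theorem 1.1] the two sets have positive distance and the total edge length is finite.

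**(F4)** In (F1), any two faces are separated by a finite cycle, so no end lies on two faces. Indeed, the boundary circle of one face separates the two faces. So does a finite closed walk obtained by rerouting this circle very close to its ends.

Given these facts, the planarity arguments below are applications of the Jordan curve theorem, as for finite graphs. Neighbours of a vertex set always lie outside the set.

A *patch* consists of a 2-connected graph $H$, an embedding of $|H|$ in a closed disc whose boundary $C$ lies in $|H|$, and a finite set $S\subseteq V(C)$ of *soft* vertices, such that

$$\text{every non-empty set of non-soft vertices has at least four neighbours.}\tag{1}$$

Faces in the disc are *inner*. We always assume that only finitely many of them are infinite. Two vertices are *cofacial* if they lie on a common inner face. Let $\rho$ be the distance in the graph in which cofacial vertices are adjacent.

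**Lemma 3.** Let $\omega$ be an end on $C$, and let $Y$ be a vertex set with $\omega\notin\overline Y$. Then $\rho(u,Y)\to\infty$ as $u\to\omega$.

*Proof.* Take a finite cut separating $\omega$ from $Y$. Only finitely many inner faces have an edge in this cut, and by (F4) none is incident with $\omega$. Every other inner face incident with $Y$ has its boundary on the side of $Y$. So $\omega$ is not in the closure of $\{u:\rho(u,Y)\le1\}$. Iterate. ∎

In particular, two disjoint closed arcs of $C$ have only finitely many cofacial pairs. This justifies the choices of first and last cofacial vertices below.

**Derived patches.** We obtain 2-connected graphs $K$ from $H$ by deleting vertices and edges. Only finitely many vertices of $K$ will lose an edge, and everything deleted will lie in the outer face of $K$. Sometimes we draw a new edge across an inner face, between two vertices that have lost edges. The part of the face so cut off will be incident with no old edge of $K$.

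Declare a vertex of $K$ soft if it was soft or has lost an edge. Then $K$ is a patch. Its inner faces lie in distinct inner faces of $H$, so $\rho$ does not decrease. Between vertices that lose edges, its outer circle follows a face of $H$ or a new edge. Hence

$$\text{if }K\text{ has as many infinite inner faces as }H\text{, every end on its outer circle lies on }C.\tag{2}$$

## 3. Problems and traces

A *problem* $P=(H;x,y,z,z')$ is a patch with vertices $x,z,z',y$ in this order on $C$. Here $x\neq y$ are soft and $z'\notin\{x,y\}$. We allow $z=x$ or $z=z'$. The vertices $z'$ and $z$ (if $z\ne x$) are the *corners*.

Let $A=[x,z]$, and let $B$ be the $x$–$y$ arc of $C$ avoiding $z'$. Let $y^-$ be the neighbour of $y$ on $B$, and put $X=\{z,y,y^-\}$. Intervals between points of the remaining arc $[z,y]$ are taken in that arc. All other intervals are taken in $A\cup B$.

A *bad face* is an inner face incident with a vertex of $[x,y^-)$ and a vertex of $(z,z')$, but with no vertex of $[z',y]$.

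Every problem has one of three types.

* **Type 0:** $z=x$.
* **Type 1:** $z\ne x$. The *track* is $B$, the *back arc* is $A$, and the *goal* is $e=y^-$.
* **Type 2:** $z\ne x$. The track is $A$, the back arc is $B$, and the goal is $e=z$.

Problems of types 1 and 2 must satisfy (N) or (W).

**(N)** No inner vertex of the back arc is soft. In type 1, there is also no bad face.

**(W)** The back arc contains an end $\omega$ such that:

* **(W1)** no vertex of $(x,\omega)$ is soft;
* **(W2)** if vertices $a,d\in A\cup B$ lie on different sides of $\omega$ and $\rho(a,d)\le2$, then one of them lies in $X$ and neither lies in $[x,\omega)$;
* **(W3)** in type 1, no vertex of $[x,\omega)$ is cofacial with a vertex of $(z,z')$.

A *trace* of $P$ is a subgraph $T\subseteq H$ containing $x,y,z,z'$, in which $y$ has degree one, such that every component of $H-V(T)$ has at most two neighbours. These components are its *gaps*. Traces always exist: take all vertices and one edge at $y$. A *solution* is a trace whose closure is an $x$–$y$ arc.

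**Lemma 4.** Every gap contains a soft vertex and has exactly two neighbours. Both lie on $C$, and the gap meets $C$ in the vertices of one open arc between them.

*Proof.* The soft vertex exists by (1). Follow $C$ from it in both directions. By (F2), each direction leaves the gap through a neighbour. Since $T$ has at least three vertices on $C$, these neighbours are distinct and the gap contains no second arc. ∎

**Theorem 5.** Every problem has a solution.

*Proof of Theorem 1 from Theorem 5.* Let $x,y$ lie on a common face, and delete the edge $xy$ if it exists. The resulting graph is 3-connected and has a face containing $x,y$ and two further vertices. Make this the outer face and declare these four vertices soft. Then (1) holds because $G$ is 4-connected. A solution of a type 0 problem from $x$ to $y$ has no gap, by 3-connectivity. ∎

The *weight* of a problem is $(k,w)$. Here $k$ counts the infinite inner faces, and $w$ counts the components of $C\setminus S$ that contain an end. We prove Theorem 5 by lexicographic induction on the weight. From now on, problems of weight smaller than that of $P$ are assumed solvable.

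**Reductions.** Subgraphs $T_1,\dots,T_m$ with vertices $v_{i-1},v_i\in T_i$ form a *chain* from $v_0$ to $v_m$ if, for $0<i<m$, the closures of $T_1\cup\dots\cup T_i$ and $T_{i+1}\cup\dots\cup T_m$ meet exactly in $v_i$. The $T_i$ are its *links*.

We shall reduce $P$ to finitely many *children*, which are problems or single edges. An edge is its own trace. Some children depend on the traces chosen for earlier ones. From arbitrary traces of the children we assemble a chain from $x$ to $y$ whose union is a trace of $P$.

By Lemma 4, only finitely many edges leave the vertex set of a trace. So the disjointness of closures required in a chain will follow from disjointness of vertex sets.

Unless a child has the same graph as its parent, its outer circle will consist of an *old arc* of $C$ and a *fresh arc* with no inner vertex on $C$. Inner vertices of the old arc lose no edges.

**Pieces.** A *piece from $p$ to $q$* is a connected induced subgraph $K$ of $H$, with $p\ne q$ on its outer face, such that $H-K$ lies in that face and only finitely many vertices of $K$ lose an edge.

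Since $H$ is 2-connected, $K$ has finitely many blocks. Those on the $p$–$q$ path of its block tree are its *main blocks*. The components of the rest of $K$ are *pendant parts*. Each pendant part has one neighbour in $K$, its *root*.

We *mark* at most two vertices on one of the two $p$–$q$ halves of the outer boundary walk of $K$. Together with $p,q$, the marks divide the walk into *segments*.

Each main block is then an edge or becomes a problem, running from the vertex where the $p$–$q$ paths enter it to the vertex where they leave it. Its corners are the other vertices of the block that are marks, or roots of pendant parts containing marks. With at most one corner it has type 0, an arbitrary corner being chosen if necessary. With two corners, its type will be specified.

Let $T$ be a union of traces of the main blocks. By Lemma 4,

$$\text{a component of }K-V(T)\text{ is a pendant part, or has two neighbours in }K\text{ and meets only one segment.}\tag{3}$$

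Usually $K-\{p,q\}$ has at most two neighbours outside $K$, called the *avoided* vertices. We then place the marks so that each avoided vertex has its own segment, containing all its neighbours in $K-\{p,q\}$. The soft vertices of $H$ in $K-\{p,q\}$ will lie on the remaining segments.

**Lemma 6.** In this situation, suppose that no pendant part containing a soft vertex of $H$ is adjacent to two avoided vertices. Then every component of $K-V(T)$ has at most two neighbours in $H$. The hypothesis holds whenever there is at most one mark.

*Proof.* By (3), such a component has at most three neighbours in $H$, so it contains a soft vertex. If it has two neighbours in $K$, it meets only one segment, and thus has no avoided neighbour. Otherwise it is pendant and has at most one avoided neighbour. With one mark, a pendant part meets at most two segments. ∎

## 4. Three reductions

We apply the first applicable reduction among R1–R4.

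**R1. Type 0 or 1, with a bad face.** Take the bad face $F$ farthest from $x$. Let $q$ be its last vertex on $B$, and $c$ its last vertex on $(z,z')$. Cut $H$ along a curve through $F$ from $q$ to $c$.

The side $H'$ containing $y$ is bounded by a circle. By the choice of $F$, the child $(H';q,y,c,z')$ has type 1 and satisfies (N).

If $q=x$, then $P$ has type 0 by (W3). The vertices outside $H'$ form gaps with neighbours $x,c$, and no other child is needed.

If $q\ne x$, the other side minus $c$ is a piece from $x$ to $q$ avoiding $c$. Mark the predecessor of $c$ on $C$, and in type 1 also mark $z$. Its main blocks are the remaining children, and Lemma 6 applies.

In type 1, condition (W) holds, and we must check that $z$ is not in a pendant part. The root $r\in[x,z)$ of such a part would be cofacial with $c$. By (W3), it would lie beyond $\omega$. A vertex $a$ of $F$ in $[x,y^-)$ would then have $\rho(a,r)\le2$, contradicting (W2).

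So $z$ lies in the first main block. If that block has two corners, give it type 1. It inherits (W).

**R2. Type 0, with no bad face.** Replace $z$ by the successor of $x$ on the arc towards $z'$. The only child is this problem, of type 1 with (N).

**R3. Type 1, with some $q\in[x,y^-)$ cofacial with a vertex of $(z,y]$.** Let $F$ be a face witnessing this, and let $c$ be its last vertex on $(z,y]$. As $F$ is not bad, $c\in[z',y]$. Cut $H$ through $F$ from $q$ to $c$. Call the side containing $z$ *near* and the other side *far*. If $qc$ is an edge, choose $F$ so that this edge is on the far side.

Let $H'$ be the near side with a new edge $qc$, called a *phantom*. The first child is $(H';x,c,z,z')$, of type 1, with $z'$ replaced by $z$ if $z'=c$. It inherits (N) or (W): the only new pairs in (W2) contain its terminal $c$, and so satisfy the requirement.

Given a trace $T'$ of this child, there are two cases.

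* If $qc\in T'$, use $T'-c$ as the first link. Follow it by the far side, as a piece from $q$ to $y$ with mark $c$. The blocks of the far side form a path from $q$ to $c$. Its cutvertices lie on $F$ and on $C$, so the choice of $c$ puts $c$ in the last main block. Apply (3).
* If $qc\notin T'$, use $T'$ as the first link. If $q\in T'$, put $s=q$. Otherwise add the gap containing $q$ to the far side, and let $s$ be its neighbour other than $c$. Let $K$ be the resulting graph without $s$. If $c=y$, leave $K-y$ as gaps. If $c\ne y$, use $K$ as a piece from $c$ to $y$ avoiding $s$, and mark the successor of $s$ on $B$. Apply Lemma 6.

## 5. Reduction R4: deleting a layer

It remains to treat type 2, and type 1 when no vertex of $[x,y^-)$ is cofacial with a vertex of $(z,y]$.

If $P$ has type 1 and $x=y^-$, its only child is the same problem with type 2, which satisfies (N). Assume otherwise from now on. Order both the track and the back arc away from $x$.

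### 5.1 Choosing the layer

For a vertex $v\in[x,e]$, let $L_v$ be the subarc of the track spanned by the vertices before $v$. An end on $L_v$ is *covered in $L_v$* if it lies between vertices $a$ and $d\in L_v$ such that

* (i) $a\in L_v$ and $\rho(a,d)\le3$; or
* (ii) $a$ is on the back arc, $(x,a)$ has no soft vertex, and $\rho(a,d)\le2$.

Call $v$ *reachable* if every end on $L_v$ is covered in $L_v$. The vertex $x$ is reachable, and so is the successor of every reachable $v\ne e$.

In type 2, let $q_0$ be the first vertex of $[x,z)$ cofacial with a vertex of $(z,y)$, if there is one. In type 1, $q_0$ is undefined.

**Case (a): $q_0$ exists and some vertex of $[q_0,z]$ is reachable.** Let $c_0$ be the last vertex of $(z,y)$ cofacial with $q_0$. Cut $H$ from $q_0$ to $c_0$, leaving any edge $q_0c_0$ on the side containing $z$. Let $H^-$ be the other side with an auxiliary edge $q_0c_0$. Put $L=[x,q_0]$ and $R=[c_0,y]$.

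**Case (b): $q_0$ does not exist and $e$ is reachable.** Put $v=e$.

**Case (c): otherwise.** The supremum of the reachable vertices is then an end $\eta$ on the track. It precedes $q_0$ if $q_0$ exists. Let $\sigma$ be the last soft vertex before $\eta$. By Lemma 3 we can choose a reachable $v\in(\sigma,\eta)$ such that

$$\rho\bigl(u,\ [x,\sigma]\cup[z,y]\cup\{y^-\}\bigr)>2\quad\text{for all vertices }u\in[v,\eta).\tag{4}$$

In cases (b) and (c), put $H^-=H$ and $L=L_v$. Let $R$ run from $v$ along the track, through $z'$, to the far end of the back arc.

In every case the following hold.

**(L1)** No vertex of $L$ is cofacial in $H^-$ with an inner vertex of $R$.

This holds by construction, except possibly in case (c) for $p\in L$ and $d\in(v,e]$. Suppose such $p,d$ are cofacial.

If $d$ is beyond $\eta$, then $p$ and the predecessor of $d$ have $\rho$-distance at most two. This covers every end in $[\eta,d)$, and earlier ends are already covered. So $d$ is reachable, a contradiction.

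If $d$ is before $\eta$, then $\{p,d\}$ cuts off $v$. By (1) it cuts off a soft vertex, so $p\in[x,\sigma]$. This contradicts (4).

**(L2)** For every end $\alpha$ on $L$, there is a set $D_\alpha$ of non-soft vertices of $H^--L-R$ that has at most two neighbours outside $L$ and contains all vertices off $L$ sufficiently near $\alpha$.

To see this, take a reachable $v$ witnessing the case and a pair $a,d$ covering $\alpha$. Join $a$ to $d$ by a curve through $\rho(a,d)$ inner faces. It contains at most two vertices outside $L_v$. Let $D_\alpha$ consist of the vertices of $H^--L$ in the component of the disc minus this curve that contains $\alpha$. That component meets $C$ only within $(a,d)$, which gives (L2).

### 5.2 The remaining patch

By (L1) and (F4), the inner faces at an inner vertex $r$ of $R$ have boundaries disjoint from $L$. They provide an arc around $r$ between its two neighbours on $R$. By (F2), therefore, $R$ lies in one block $M$ of $H^--L$.

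Consider a connected subgraph of $M-R$ with exactly two neighbours in $M$. Call it a *pocket* if neither it nor any component of $H^--L-M$ attached to it contains a soft vertex.

The components of $M[D_\alpha\cap V(M)]$ are pockets, and there are finitely many of them. By compactness, finitely many pockets contain all vertices of $M$ near the ends on $L$. If two pockets meet or are adjacent, and neither contains the other, then each contains a neighbour of the other. Their union is therefore a pocket. So we may take the pockets disjoint and non-adjacent, each accumulating at an end on $L$.

Each chosen pocket lies along the outer face of $M$. Its neighbours $b,c$ lie on the inner face $g$ between it and the rest of $M$. Delete the pocket and, unless $b,c$ are adjacent, draw a *virtual edge* $bc$ across $g$. The *body* of this edge consists of the pocket, the components attached to it, and its edges to $b,c$.

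Call the resulting graph $M^*$. Its closure is disjoint from $L$, so by (F3) only finitely many of its vertices lose an edge. Thus $M^*$ is a single edge or a derived patch. Its old arc consists of $R$ and a final segment of the back arc. Every inner vertex of its fresh arc is cofacial in $H$ with a vertex of $L$.

### 5.3 The main child

The *main child* has graph $M^*$. If $M^*$ is not an edge, it is defined as follows.

In case (a), it has type 0 and runs from $c_0$ to $y$. Its corner is $z'$ if $z'\in(c_0,y)$, and is arbitrary otherwise.

In case (b) with $P$ of type 2, it has type 0 and runs from $z$ to $y$. Its corner is $z'$ if $z'\ne z$, and is arbitrary otherwise.

In case (b) with $P$ of type 1, it is $(M^*;y^-,y,z,z')$, of type 2. Its back arc is one edge, so (N) holds.

In case (c), it is $(M^*;v,y,z,z')$, with types 1 and 2 interchanged. We verify (W) for the end $\eta$. Conditions (W1) and (W3) follow from the choice of $v$.

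For (W2), let $a$ lie on the side of $\eta$ containing $v$, let $d$ lie beyond $\eta$, and suppose $\rho(a,d)\le2$. If $d\in X$, then (4) gives what is required. Otherwise the successor $d^+$ of $d$ lies in $[x,e]$ and is not reachable.

If $a$ were in $[v,\eta)$, or were an inner vertex of the fresh arc, then (i) would cover all ends in $[\eta,d]$, making $d^+$ reachable. So $a$ lies on the old back arc. For the same reason (ii) fails, so $(x,a)$ contains a soft vertex. Thus $P$ satisfies (W), and $a$ lies beyond $\omega$. Condition (W2) for $P$ gives $a\in X$. Then $a$ also lies in the child's set $X$, as required.

In all cases, every trace of the main child contains both endvertices of $R$.

In cases (b) and (c), the edge from $L$ to $v$ is a further child. In case (a), its place is taken by the side containing $z$. This side is a piece from $q_0$ to $c_0$ with no pendant parts or avoided vertices. Mark $z$, and $z'$ if present. A main block with two corners gets type 2 and satisfies (N).

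### 5.4 Rerouting the layer

Let $T^*$ be a trace of the main child. Every component of $H^--L-V(T^*)$ has at most two neighbours in $T^*$. Those not adjacent to $L$ remain gaps. Let $\mathcal D$ be the set of the others.

Inner vertices of the old arc of $M^*$ lose no edges. By Lemma 4, therefore, at most one member $D_0\in\mathcal D$ meets $C$. It does so in an initial segment $(x,t)$ of the back arc, with $t\in T^*$. If $D_0$ contains a soft vertex, then (W) holds and $\omega\in(x,t)$.

Every member of $\mathcal D$ has at least two neighbours on $L$. Otherwise it contains a soft vertex by (1), so it is $D_0$ and its only neighbour on $L$ is $x$. Following its border gives $\rho(x,t)\le2$, contradicting (W2).

For $D\in\mathcal D$, the graph $M-D$ is connected and contains $R$ and $V(T^*)$. Planarity therefore gives:

> $(*)$ Suppose $p,q\in L$ are joined by a chord or by a path through $D\in\mathcal D$. Then no vertex of $(p,q)$ has a neighbour in $T^*$, or in another member of $\mathcal D$ that is adjacent to $T^*$.

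Likewise, two members adjacent to $T^*$ cannot have two common neighbours on $L$.

By (F3), only finitely many members are adjacent to $T^*$. Each of these has a first and a last neighbour on $L$. Indeed, a small neighbourhood of an end on $L$ is connected and avoids $T^*$, so some chord or member of $\mathcal D$ jumps over that end. By $(*)$, the end cannot be an extreme limit point of the neighbours of a member adjacent to $T^*$.

The *anchors* are these first and last neighbours, the endvertices of $L$, and the vertices of $L$ adjacent to $T^*$. There are finitely many.

For consecutive anchors $p,q$, let $K_{pq}$ be induced by $[p,q]$ and the members of $\mathcal D$ whose neighbours on $L$ lie in $[p,q]$. By $(*)$, every member belongs to exactly one $K_{pq}$. Each $K_{pq}$ contains at most one member adjacent to $T^*$.

Thus $K_{pq}$ is a piece from $p$ to $q$ with at most two avoided vertices. If there are two, name them $s,t$ so that the boundary walk from $q$ back to $p$ meets the edges to $s$ first. Then $q,s$ are cofacial, and so are $s,t$. Mark the last neighbour of $s$.

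Lemma 6 now applies, except when the piece contains $D_0$ and $D_0$ has a soft vertex. In that case $p=x$, and we also mark the predecessor of $t$ on the back arc. If $t$ is the only avoided vertex, Lemma 6 again applies. So suppose there are two.

Let $r$ be the last vertex of the back arc in a main block. It lies in the first main block and is cofacial with $s$ or $t$. Hence $\rho(r,t)\le2$, and (W2) shows that $r$ is beyond $\omega$.

The only pendant part that could contain a soft vertex is one containing the vertices of $(r,t)$. If it existed and were adjacent to $s$, then $r$ would be cofacial with $s$, so $\rho(q,r)\le2$. But $q$ precedes the goal, and at least two vertices follow $r$ on the back arc. Neither $q$ nor $r$ would lie in $X$, contradicting (W2). So Lemma 6 applies.

If the first main block has two corners $r,r'$, give it type 1. It inherits (W1) and (W2), since the only vertex of $X$ it can contain is $r$. Every vertex between $r$ and $r'$ on its outer circle is cofacial with $t$ in $H$. So its condition (W3) follows from (W2) for $P$.

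The main blocks of the pieces $K_{pq}$ are the remaining children, with the following exception.

### 5.5 Virtual edges used by the trace

Suppose $T^*$ contains a virtual edge $bc$. Its body minus $b,c$ is a member of $\mathcal D$ without soft vertices. It lies in a piece $K=K_{pq}$ avoiding $b,c$, where we take $c$ to be on the side of $q$. Let $Q$ be the boundary arc of $g$ from $b$ to $c$ through the pocket.

We replace $K$ by a chain from $p$ to $q$ and a disjoint $b$–$c$ arc in the body. This arc replaces $bc$ in $T^*$.

**Suppose $Q$ is infinite.** Take the union of $K$ and the body, and add a new soft vertex $u$ adjacent to $q$ and $c$. This graph has a $p$–$b$ path through $q,u,c$. Since $H$ is 2-connected, its blocks form a path from $p$ to $b$.

Regard the blocks as edges or type 0 problems, with $u$ as a corner unless it is a cutvertex. Each has fewer infinite inner faces than $H$, because $g$ has become part of the outer face. Solve them by induction and delete $u$.

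By planarity we obtain disjoint $p$–$q$ and $b$–$c$ arcs, the latter avoiding $L$. All remaining components have at most two neighbours. We count the $p$–$q$ arc as an already solved child.

**Suppose $Q$ is finite.** By (F2), $[p,q]$ lies in one component $K'$ of $K-Q$. Treat $K'$ as a piece from $p$ to $q$ without marks. Its main blocks are children; let $T'$ be the union of their traces.

By (3), the components of $K-Q-V(T')$ have at most two neighbours in $T'$. Those adjacent to $Q$ miss $[p,q]$, and hence contain no soft vertex. The anchor construction of Section 5.4 therefore applies with $Q,T',K'$ in place of $L,T^*,M$. It divides $Q$ and these components into pieces with at most one mark each, to which Lemma 6 applies.

The main blocks of these pieces have smaller weight than $P$. Indeed, if $k$ has not decreased, then by (2) all ends on the outer circle of such a block lie in one subarc of the back arc without soft vertices. So its value of $w$ is at most one, and is zero if the back arc has no end. In $P$, the ends on $L$ contribute to $w$ separately from those on the back arc.

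Solve these blocks by induction. Their solutions form the required $b$–$c$ arc.

This completes R4. Its chain runs through the pieces along $L$, then through the connecting edge or piece, and finally through $T^*$ with its new virtual edges replaced by arcs.

## 6. The problems shrink away

**Lemma 7.** No child has larger weight than its parent. If the weights are equal, its fresh arc is finite.

*Proof.* The value of $k$ does not increase. If it is unchanged, the fresh arc is finite by (2). The inner vertices of the old arc keep their softness, and they never include both $x$ and $y$. So distinct components counted by the child's $w$ lie in distinct components counted by the parent's. ∎

**Lemma 8.** Let $P_0,P_1,\dots$ have equal weight, each being a child of its predecessor. Then no edge belongs to infinitely many of their graphs $H_n$.

*Proof.* Call $x,y,z,z'$ and the two neighbours of $y$ on $C$ *special*. In each reduction, special vertices that survive in a child remain special, and both ends of the child's old arc are special. There is one possible exception: in R4, the old arc may end at a non-special inner vertex $j$ of the back arc.

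Say that a vertex is *born at time $i$* if it is first soft in $P_i$.

*Claim.* In $P_n$, every vertex $u$ born at a time $i$ with $1\le i\le n$ is joined to a special vertex by a finite, possibly trivial, subpath of the outer circle whose inner soft vertices were all born at time $i$.

For $n=i$, use the fresh arc, which is finite by Lemma 7. For $n>i$, take a shortest such path in $P_{n-1}$, and truncate it if it leaves the old arc. This works unless the resulting path ends at the exceptional vertex $j$. There are two situations to exclude.

* In the main child, the original path would continue from $j$ to $x$. Then $x$ would be joined by a finite subpath of the back arc to a soft inner vertex of that arc. This contradicts (N) or (W1).
* In any other exceptional child, $(x,j]$ has no soft vertex of the parent. The path would have passed through $x$ before reaching $j$, contradicting its minimality.

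This proves the claim. There are at most six special vertices, so the soft vertices of any $P_n$ have at most 18 positive birth times.

Now suppose some edge lies in infinitely many $H_n$. Then the set $U$ of vertices lying in every $H_n$ has at least two elements. Call an edge *proper* if it is not a phantom. We use three observations.

* Every phantom in $H_n$ is incident with its terminal $y$. So the proper edges form a connected graph containing every vertex except possibly $y$.
* A vertex gains a virtual edge only when it loses an edge of $H_0$, since pockets contain no soft vertices. So each vertex is incident with only finitely many proper edges over the whole sequence.
* Infinitely many steps delete a proper edge. Indeed, at most two consecutive steps leave the graph unchanged, all other steps delete an edge, and creating a phantom deletes a proper edge.

If a proper edge is deleted at step $n$, take a path of proper edges from $U$ ending with that edge. The first edge on this path that is ever deleted is incident with $U$, and is deleted at step $n$ or later.

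Hence infinitely many vertices of $U$ become soft. They stay soft, and they have infinitely many birth times. This contradicts the bound above. ∎

## 7. Proof of Theorem 5

Fix a problem $P_0$ with graph $H_0$. Call a descendant *final* if it is an edge, an already solved child, or a problem of smaller weight. Fix a solution for each final descendant.

For every other possible descendant, fix the choices in its reduction. These can be made to depend only on the vertex sets of the traces involved and on which new edges those traces contain.

**Consistent traces.** The traces of a problem form a non-empty compact subset of $2^{V(H)\cup E(H)}$, since a gap with three neighbours has a finite witness.

The vertex set of a trace is locally constant on this space. Indeed, suppose $T_i\to T$. For large $i$, the traces $T_i$ and $T$ contain the same soft vertices. Every other soft vertex lies in a gap with the same two neighbours in both traces, and hence in the same gap. By Lemma 4 there are no other gaps.

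Let $\Pi$ be the product of these spaces over $P_0$ and all its possible non-final descendants. Assembling each parent's trace from its children's traces defines a continuous map $\Phi:\Pi\to\Pi$. By compactness there are $\tau_n\in\Pi$ with $\tau_n=\Phi(\tau_{n+1})$ for all $n$.

Using $\tau_n$ at depth $n$, we obtain a finitely branching tree rooted at $P_0$ whose leaves are final. Every node carries a trace, and at non-final nodes it is assembled from the children's traces. Let $T_0$ be the trace at the root.

**Interpretation in $H_0$.** For a node $P$, obtain $\widehat T(P)\subseteq H_0$ from its trace by replacing virtual edges with their arcs, and deleting $y$ if its edge is a phantom.

By the reductions, the graphs $\widehat T$ of the children of $P$ form a chain with union $\widehat T(P)$. So for every $n$, the nodes at depth $n$, together with the final nodes at smaller depth, give a chain from $x$ to $y$ with union $T_0$. The closure of each final link is an arc between its two chain vertices, or a single point.

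For a non-final node $P$, let $\widehat H(P)$ consist of its proper edges, with virtual edges replaced by their bodies. This is a connected subgraph of $H_0$ containing $\widehat T(P)$. These subgraphs decrease along each branch.

Along a branch, an edge of $H_0$ enters the body of at most one virtual edge. By Lemmas 7 and 8, no edge therefore lies in $\widehat H(P)$ along an entire infinite branch. König's lemma gives:

$$\text{each edge of }H_0\text{ lies in }\widehat H(P)\text{ for only finitely many non-final nodes }P.\tag{5}$$

**The arc.** Take a finite cut of $H_0$ with vertices of $T_0$ on both sides. By (5), at sufficiently large depth every non-final link lies on one side. Some final link must therefore cross the cut, and it contains an edge of the cut. By (F2), $\overline{T_0}$ contains an $x$–$y$ arc $Z$.

By the definition of a chain, $Z$ passes through all chain vertices and contains every final link. By (5) and local finiteness, every edge and vertex of $T_0$ lies in a final link. Hence $Z=\overline{T_0}$, and $T_0$ is a solution.

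This completes the induction and proves Theorems 5 and 1. ∎

## References

1. H. Bruhn and X. Yu, Hamilton cycles in planar locally finite graphs, *SIAM J. Discrete Math.* 22 (2008), 1381–1392.
2. Q. Cui, J. Wang and X. Yu, Hamilton circles in infinite planar graphs, *J. Combin. Theory Ser. B* 99 (2009), 110–138.
3. N. Dean, R. Thomas and X. Yu, Spanning paths in infinite planar graphs, *J. Graph Theory* 23 (1996), 163–174.
4. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
5. R. Diestel, Locally finite graphs with ends: a topological approach, arXiv:0912.4213.
6. A. Georgakopoulos, Graph topologies induced by edge lengths, arXiv:0903.1744.
7. R. B. Richter and C. Thomassen, 3-connected planar spaces uniquely embed in the sphere, *Trans. Amer. Math. Soc.* 354 (2002), 4585–4595.
8. D. P. Sanders, On Hamilton cycles in certain planar graphs, *J. Graph Theory* 21 (1996), 43–50.
9. M. Stein, Extremal infinite graph theory, arXiv:1102.0697.
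10. R. Thomas and X. Yu, 4-connected projective-planar graphs are Hamiltonian, *J. Combin. Theory Ser. B* 62 (1994), 114–132.
11. C. Thomassen, A theorem on paths in planar graphs, *J. Graph Theory* 7 (1983), 169–176.
12. W. T. Tutte, A theorem on planar graphs, *Trans. Amer. Math. Soc.* 82 (1956), 99–116.
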